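\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Horseshoes in toroidal attractors]{Horseshoes and periodic orbits in toroidal attractors of self-homeomorphisms of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The way an attractor lies in $\R^3$ can force its dynamics to be chaotic. Let $K$ be a toroidal attractor of geometric degree $d\geq 2$ for a homeomorphism, with no smoothness assumed. We prove that $K$ contains horseshoes of entropy arbitrarily close to $\log d$, and that its periodic orbits grow at an exponential rate of at least $\log d$, whenever $K$ is interlaced or one-dimensional. Being interlaced is a condition on the embedding of $K$ that allows any dimension. It holds for all generalized solenoids and for many continua with trivial cohomology. We also derive obstructions to realizing knots and solenoids as attractors.
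\end{abstract}

\maketitle

\section*{Introduction}

By an \emph{attractor} of a homeomorphism $f$ of $\R^3$ we mean a compact invariant set $K$ with a neighbourhood whose compact subsets all converge to $K$ under iteration. The realizability problem asks which compacta arise in this way. Behind it lies a second question: what does the position of $K$ in space force on the dynamics of $f$? An answer to the second question also rules out, as attractors, all the sets that cannot carry the dynamics forced on them.

Barge and S\'anchez-Gabites \cite{BS1} introduced \emph{toroidal sets} as a testing ground for these problems. They are the noncellular compacta with a neighbourhood basis of solid tori. The genus and the geometric index give obstructions to their realizability \cite{BS1,BS2}, and the knotted toroidal attractors are characterized in \cite{BS3}. On the dynamical side, Montealegre Mac\'ias and S\'anchez-Gabites \cite{MS} attached to a toroidal attractor a positive integer $d$, its \emph{geometric degree}. Using Yomdin's inequality \cite{Y} they proved that the entropy of $f|_K$ is at least $\log d$ when $f$ is of class $C^\infty$, and they left open the role of this smoothness assumption. For homeomorphisms the bounds in the literature are homological \cite{Ma,ABS}. They give nothing, for instance, for the Whitehead continuum.

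In this paper we obtain the bound $\log d$ for homeomorphisms, together with a stronger conclusion. Suppose that $d\geq2$ and that $K$ is either \emph{interlaced} (Definition \ref{def:inter}) or one-dimensional. We prove in Theorem \ref{teo:main} that $K$ contains horseshoes of entropy arbitrarily close to $\log d$, in which every periodic itinerary is followed by a periodic point. In particular, if $P(m)$ is the number of periodic orbits in $K$ of period at most $m$, then
\[
h_{\rm top}(f|_K)\geq\log d\qquad\text{and}\qquad \liminf_{m\to\infty}\frac1m\log P(m)\geq\log d.
\]
To our knowledge the horseshoes and the growth of periodic orbits are new even for $C^\infty$ diffeomorphisms. Interlaced sets may have any dimension from one to three, and include every toroidal set whose first \v Cech cohomology group is not finitely generated. The theorem does not cover all toroidal attractors: those that are not interlaced and have dimension at least two remain open.

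The idea of the proof is to pull back meridional disks. The preimage of such a disk contains several new ones, so the dynamics resembles that of a circle map for which every point has $d$ preimages. The difficulty is that disks of different generations may intersect, and then there is no circle on which to order them. We show that they can be separated by pulling them back further, and that this is enough to close up a horseshoe. Our models are the theorem of Misiurewicz on horseshoes for interval maps \cite{Mi} and the construction of semiconjugacies by pulling back due to Franks \cite{F}. Interlacing and the use of disks with holes come from decomposition theory \cite{AS,W,GRW}.

Section \ref{sec:inter} defines interlaced sets and proves a cut and paste lemma. Section \ref{sec:walls} studies preimages of disks, and Section \ref{sec:horse} turns this study into a criterion for horseshoes. The main theorem and its consequences are in Section \ref{sec:app}. The last section relates them to earlier methods and describes the open case. We use standard cut and paste topology of $3$--manifolds, for which we refer to \cite{H,J}. All solid tori and surfaces are tame.

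\section{Interlaced toroidal sets}\label{sec:inter}

Let $T'\subseteq\inte T$ be solid tori. The \emph{geometric index} $N(T',T)$ is the least number of points in which a meridional disk of $T$ meets a core of $T'$. It is multiplicative for nested tori, it is at least the winding number, and it vanishes exactly when $T'$ lies in a ball in $T$ (see \cite{S}, and \cite{MS} for tame tori). When it is nonzero, $T-\inte T'$ is irreducible and has incompressible boundary.

We write $\wt T\cong\mathbb D^2\times\R$ for the universal cover of $T$. Disjoint meridional disks are cyclically ordered in $T$, and their lifts are linearly ordered in $\wt T$.

\begin{definition}\label{def:inter}
We say that $T'$ is \emph{interlaced in} $T$ if, for any two disjoint meridional disks $D,D'$ of $T$, every core of $T'$ contains four points that belong, in cyclic order, to $D,D',D,D'$. A toroidal set $K$ is \emph{interlaced} if every neighbourhood of $K$ contains solid tori $S'\subseteq\inte S$, both neighbourhoods of $K$, with $S'$ interlaced in $S$.
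\end{definition}

\begin{example}\label{ex:inter}
(1) If $T'$ has winding number at least two in $T$, then a lift of its core, traversed once, crosses four consecutive lifts of $D$ and $D'$. So $T'$ is interlaced in $T$. Hence $K$ is interlaced if some nested basis of solid tori has infinitely many winding numbers $\geq2$. By \cite{BS1} such a basis exists whenever $\check H^1(K;\Z)$ is not finitely generated.

(2) Take a solid torus that winds $n\geq2$ times monotonically in $T$, and let $T'$ be a Whitehead torus inside it. This is the McMillan pattern \cite{GRW}. It has winding number $0$ and index $2n$. Iterating it yields toroidal sets with trivial cohomology, and these are interlaced by (1).

(3) The Whitehead pattern is not interlaced: two disks that avoid the clasp are met in the order $D,D',D',D$.
\end{example}

The following proposition shows that the choice of tori in Definition \ref{def:inter} is immaterial.

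\begin{proposition}\label{prop:mono}
Let $T\supseteq S\supseteq S'\supseteq T'$ be nested solid tori with $N(T',T)\neq0$. If $S'$ is interlaced in $S$, then $T'$ is interlaced in $T$.
\end{proposition}

Its proof, and much of what follows, rests on a lemma that refines the innermost circle arguments of Schubert \cite{S}. We first fix some terminology.

A circle on a torus is \emph{trivial} if it bounds a disk there. To \emph{cap} a surface properly embedded in a solid torus is to attach to its trivial boundary circles the disks that they bound, innermost first, pushing each one slightly into the interior. If we cap disjoint connected planar surfaces, each with exactly one nontrivial boundary circle, we obtain disjoint meridional disks.

Let $D$ be a meridional disk of $T$ transverse to $\partial T'$. A circle $c\subseteq D$ bounds a disk $\Delta(c)\subseteq D$, and we say that $c$ \emph{encloses} the subsets of $\Delta(c)$. A component of $D\cap T'$ is \emph{principal} if it has exactly one nontrivial boundary circle and is not enclosed by any trivial circle of $D\cap\partial T'$. Its nontrivial circle is then its outer one.

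\begin{lemma}\label{lem:normal}
Suppose that $N(T',T)\neq0$ and put $M:=T-\inte T'$. Let $D_1,\ldots,D_p$ be disjoint meridional disks of $T$, polyhedral near $M$ and transverse to $\partial T'$. There exist disjoint meridional disks $D_i^*$ with $\partial D_i^*=\partial D_i$ such that:
\begin{itemize}
\item[(i)] $D_i^*\cap T'$ is obtained by capping some of the principal components of $D_i\cap T'$.
\item[(ii)] Lifts of $D_i$ and $D_i^*$ with the same boundary contain the same lift of each circle of $D_i^*\cap\partial T'$.
\item[(iii)] $D_i^*\cap M$ is connected and incompressible in $M$.
\item[(iv)] If the original family is enlarged by further disjoint disks $E_j$ of the same kind, there are disks $E_j^*$ with $\partial E_j^*=\partial E_j$ that satisfy (i) and (ii) and are disjoint from each other and from the $D_i^*$.
\end{itemize}
\end{lemma}

In (iv) the small pushes used to construct the $D_i^*$ may have to be made smaller. This changes them by an isotopy, and does not affect which principal components are retained.

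\begin{proof}
We modify the disks by \emph{surgeries}. A surgery uses a disk or annulus $A$ whose interior misses all our disks and whose boundary bounds a disk or annulus, respectively, in one of them. It replaces the latter by $A$, followed by a small push. The first claim supplies the annuli and shows that surgeries along them preserve (ii).
\smallskip

{\it Claim 1.} Let $A\subseteq\inte T$ be an annulus that lifts to an annulus $\wt A\subseteq\wt T$ and meets the disks exactly in its boundary circles $c,c'$. Suppose that $\Delta(c)$ and $\Delta(c')$ leave $A$ on opposite sides. Then the two circles of $\partial\wt A$ lie in the same lifted disk, and one encloses the other.

{\it Proof of claim.} Otherwise they bound disjoint subdisks $\Delta,\Delta'$ of the lifted disks, and $\Delta\cup\wt A\cup\Delta'$ is a sphere. The rest of the lifted disks misses this sphere, and each of its components reaches $\partial\wt T$, so it lies outside the sphere. Looking near $\partial\Delta$ we see that $\Delta$ leaves $\wt A$ on the side that faces the inside of the sphere. The same holds for $\Delta'$, a contradiction.
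\smallskip

{\it Step 1.} Remove the trivial circles of intersection with $\partial T'$ by surgeries along the disks that they bound in $\partial T'$, innermost first. What remains in $T'$ are the components not enclosed by trivial circles, now capped. The remaining circles are parallel on $\partial T'$. They are meridians of $T'$, because an innermost one cannot bound a disk in $M$.
\smallskip

{\it Step 2.} Call a remaining circle $c$ \emph{inward} if $\Delta(c)$ lies in $T'$ near $c$, and \emph{outward} otherwise. Each component in $T'$ has exactly one inward circle, which encloses its other circles.
\smallskip

{\it Claim 2.} If there is an outward circle, then there are circles $c,c'$, consecutive on $\partial T'$, such that $c$ is inward, $c'$ is outward and $c$ encloses $c'$.

{\it Proof of claim.} Suppose that there is no such pair. By Claim 1, whenever an inward and an outward circle are consecutive, the outward one encloses the inward one. In particular they belong to different components.

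Cut $T'$ along all the components. Form the graph with a vertex for each resulting piece and an edge for each component. It is connected and its fundamental group is a quotient of $\pi_1(T')=\Z$, so it has at most as many edges as vertices. On each piece, the annuli of $\partial T'$ pair off the copies of the circles. No vertex has valence one, since there an inward circle would be paired with an outward circle of the same component. Hence every vertex has valence two.

Each piece therefore carries exactly two copies of inward circles. If these were not paired with each other, each would be paired with an outward circle of the other component. Then each of the two components would lie in a hole of the other, which is absurd. So inward circles are consecutive only to inward circles, and all circles are inward. This proves the claim.
\smallskip

Given such $c$ and $c'$, push the annulus of $\partial T'$ between them slightly into $\inte M$ and perform a surgery along it. This deletes at least one component in $T'$ and leaves the others unchanged. After finitely many surgeries all circles are inward. Then (i) holds and each disk meets $M$ in a connected surface.
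\smallskip

{\it Step 3.} If one of these surfaces is compressible in $M$, an innermost circle argument gives a compressing disk for one of them whose interior misses them all. Surgery along it deletes at least one component in $T'$. After finitely many surgeries we obtain (iii).
\smallskip

It remains to prove (iv). Perform Step 1 on the enlarged family. Then repeat the same surgeries on the $D_i$ as before, first clearing each disk or annulus $A\subseteq\inte M$ of its intersections with the new disks, which we put in general position. Circles that bound disks in $A$ are removed by surgeries on the new disks, innermost first.

Suppose that $A$ is an annulus and circles parallel to $\partial A$ remain. The disks $\Delta(c)$ for the two circles of $\partial A$ leave $A$ on opposite sides, so the same is true for two consecutive circles on $A$. By Claim 1 these two lie in one disk. It is a new disk, because at least one of the two circles is interior to $A$. Surgery along the annulus between them removes both. Thus $A$ can be cleared, and the clearing only deletes components in $T'$ of the new disks.

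Finally apply Step 2 to the whole family. It alters only the new disks, since the $D_i^*$ have no outward circles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Let $D,D'$ be disjoint meridional disks of $T$ and let $\gamma$ be a core of $T'$. General position below is achieved by small isotopies supported away from $\gamma$.

Lemma \ref{lem:normal} for $S\subseteq T$ provides disjoint meridional disks $E,E'$ of $S$ with $E\cap\gamma\subseteq D$ and $E'\cap\gamma\subseteq D'$. By the lemma for $S'\subseteq S$, we may also assume that they meet $S'$ in meridional disks of $S'$. Some core of $S'$ meets each of these once. Since $S'$ is interlaced in $S$, four of them lie alternately in $E$ and $E'$.

The curve $\gamma$ meets all four, because $N(T',S')\neq0$. So a lift of $\gamma$ to $\wt{S'}$, traversed once, meets at least four of their lifts. It therefore meets four consecutive lifts in order, and this gives the required points.
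\end{proof}

\section{Walls and slabs}\label{sec:walls}

Let $K$ be a toroidal attractor for a homeomorphism $f$ of $\R^3$. Choose a polyhedral solid torus $T$ that is a neighbourhood of $K$ in its basin of attraction, and $r\geq1$ with $f^r(T)\subseteq\inte T$. Put
\[
g:=f^r|_T,\qquad T_n:=g^n(T),\qquad N:=N(T_1,T).
\]
The $T_n$ form a neighbourhood basis of $K$, and $N\neq0$ because $K$ is not cellular. The \emph{geometric degree} of $f$ at $K$ is $d:=N^{1/r}$. It is an integer independent of the choices \cite{MS}. In this section and the next we assume that $N\geq2$.

Triangulate $M:=T-\inte T_1$ so that $g:\partial T\to\partial T_1$ is piecewise linear, and transport the triangulation by the iterates of $g$. This makes $g$ piecewise linear on $T-K$. A compact, properly embedded surface $X\subseteq T$ is \emph{admissible} if it is polyhedral in $T-K$ and transverse to every $\partial T_n$. If $X$ is admissible, so is $g^{-1}(X)$.

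Every tame, properly embedded surface can be made admissible by a small homeomorphism of $T$ that fixes $K$. Indeed, by Bing \cite{B}, a locally tame closed subset of a triangulated $3$--manifold can be carried to a polyhedron by a homeomorphism that moves each point less than a prescribed positive continuous function. We apply this in $T-K$, with a function that tends to zero at $K$, and then use general position.

\begin{definition}
A \emph{wall} is a connected, planar, admissible surface with exactly one nontrivial boundary circle. If $W$ is a wall, let $\widehat W$ be the meridional disk obtained by capping it. The \emph{children} of $W$ are the preimages under $g$ of the principal components of $\widehat W\cap T_1=W\cap T_1$. Taking children $n$ times gives the \emph{$n$th descendants} of $W$.
\end{definition}

Children are walls, and every wall has a child by Lemma \ref{lem:normal}. The $n$th descendants of $W$ are components of $g^{-n}(W)$, so disjoint walls have disjoint $n$th descendants. The holes of walls will matter when we look for periodic points, and the next lemma controls them.

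\begin{lemma}\label{lem:holes}
Let $W$ be a wall with $b$ trivial boundary circles. For each $n\geq1$, all but at most $b$ of its $n$th descendants $V$ have the property that $g^n(V)$ lies in a disk contained in $W$.
\end{lemma}

\begin{proof}
Let $\Delta_V\subseteq\widehat W$ be the disk bounded by the image under $g^n$ of the nontrivial circle of $V$. We claim that $g^n(V)\subseteq\Delta_V$ and that the $\Delta_V$ are pairwise disjoint.

For $n=1$ this holds because a principal component cannot lie in a hole of another one. For the inductive step, extend $g^n|_V$ to a homeomorphism $\widehat V\to\Delta_V$. It carries the disjoint disks associated with the children of $V$ to disjoint subdisks of $\Delta_V$, as required.

Each of the $b$ caps of $\widehat W$ is either contained in $\Delta_V$ or disjoint from it. So all but at most $b$ of the $\Delta_V$ lie in $W$.
\end{proof}

A wall lifts homeomorphically to $\wt T$. Each lift separates $\wt T$ into two components, one for each end. For disjoint lifts write $\wt W<\wt W'$ if $\wt W$ lies on the negative side of $\wt W'$. This relation is transitive and agrees with the order of the nontrivial circles on $\partial\wt T$. Thus finitely many disjoint walls are cyclically ordered in $T$.

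Two disjoint walls divide $T$ into two compact regions, which we call \emph{slabs}. We write $[W,W']$ for the one that runs from $W$ to $W'$ in the positive direction, and call $W,W'$ its \emph{ends}. Slabs lift homeomorphically to $\wt T$. A wall or slab is \emph{inside} a slab $J$ if it is contained in $J$ and misses its ends.

\begin{definition}
Let $J=[W,W']$ and $J'$ be slabs, with lifts $\wt J$ and $\wt{J'}$.
\begin{itemize}
\item[(i)] $J'$ \emph{crosses} $J$ in $n$ steps if its ends are $n$th descendants $V,V'$ of $W,W'$, in either order, and some lift $G$ of $g^n$ sends the ends of $\wt{J'}$ into the ends of $\wt J$.
\item[(ii)] $J'$ \emph{covers} $J$ in $n$ steps if, in addition, the following holds. Any disjoint walls $E_1,\ldots,E_s$ inside $J$, listed from $W$ to $W'$, have $n$th descendants $V_1,\ldots,V_s$ inside $J'$ that appear in this order from $V$ to $V'$, and whose lifts in $\wt{J'}$ are sent by $G$ into $\wt J$.
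\end{itemize}
\end{definition}

Neither notion depends on the lifts of the slabs. Both are transitive, with the numbers of steps adding up. Moreover, if $J'$ covers $J$ and $S_1,\ldots,S_k$ are disjoint slabs inside $J$, then there are $k$ disjoint slabs inside $J'$ that cross $S_1,\ldots,S_k$ respectively.

\begin{proposition}\label{prop:lift}
There is an integer $h\geq1$ with the following property. Given $p$ pairwise disjoint slabs, there are at least $N(p-h)$ pairwise disjoint slabs each of which covers one of them in one step.
\end{proposition}

\begin{proof}
By the finiteness theorem of Haken \cite[Chapter III]{J}, there is $h\geq1$ such that, among any $h+1$ disjoint, connected, two-sided, incompressible and $\partial$--incompressible surfaces in $M$ that are not boundary parallel, two are parallel.

Let the slabs be $J_i=[W_i,W_i']$. Cap their ends and apply Lemma \ref{lem:normal} to obtain disks $D_i^*,D_i'^*$. Let $R_i$ be the ball in $T$ that runs from $D_i^*$ to $D_i'^*$. These balls are disjoint. By a \emph{strand} of $R_i$ we mean a component of $T_1\cap R_i$ that joins $D_i^*$ to $D_i'^*$. It is a solid cylinder.
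\smallskip

{\it Claim.} All but at most $h$ of the $R_i$ have at least $N$ strands.

{\it Proof of claim.} The surface $P_i:=D_i^*\cap M$ is connected and incompressible, and it meets both boundary tori of $M$. In an irreducible manifold bounded by tori, such a surface is $\partial$--incompressible, since it is not a boundary parallel annulus \cite{H}. It has at least $N$ boundary circles on $\partial T_1$.

Among any $h+1$ indices there are thus $i\neq j$ such that $P_i$ and $P_j$ cobound a product. This product lies in one of the two balls into which $D_i^*\cup D_j^*$ cuts $T$. After exchanging $i$ and $j$ if necessary, it lies in the ball $R$ that runs from $D_i^*$ to $D_j^*$, which contains $R_i$. The product meets $\partial T_1$ in at least $N$ annuli that join $D_i^*$ to $D_j^*$. They are the lateral surfaces of as many cylinders of $T_1\cap R$. Following each cylinder from $D_i^*$ until it first meets $D_i'^*$ gives $N$ strands of $R_i$. This proves the claim.
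\smallskip

The two end disks of a strand of $R_i$ correspond to a child of $W_i$ and a child of $W_i'$. The preimage under $g$ of its lateral annulus singles out a slab $J'$ between these children. Different strands give disjoint slabs. Lift the strand into a lift of $R_i$, and choose $G$ so that it matches the lifted lateral annuli. Then Lemma \ref{lem:normal}.(ii) shows that $J'$ crosses $J_i$.

Now let $E_1,\ldots,E_s$ be disjoint walls inside $J_i$, in order. Cap them together with the other walls and apply Lemma \ref{lem:normal}.(iv). The resulting disks $E_1^*,\ldots,E_s^*$ lie in $R_i$ and separate its ends, in this order. Each of them therefore meets the strand, and does so in meridional disks. Take the first such disk for each $E_j^*$, counting from $D_i^*$. These disks appear along the strand in the order of their indices. By (i) and (ii) of the lemma, they provide the children required for $J'$ to cover $J_i$.
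\end{proof}

Call a slab \emph{$n$--good} if it is covered in $n$ steps by at least $N^n/2$ pairwise disjoint slabs.

\begin{corollary}\label{cor:good}
For every $n\geq1$, among any $4h+1$ pairwise disjoint slabs at least one is $n$--good.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:lift} repeatedly, starting with $p_0=4h+1$ slabs. Since $N\geq2$, the numbers of slabs obtained satisfy $p_{t+1}-2h\geq N(p_t-2h)$. Hence $p_n\geq N^n(2h+1)>p_0N^n/2$.
\end{proof}

\section{A criterion for horseshoes}\label{sec:horse}

\begin{definition}
A \emph{horseshoe} for $f$ in $K$ consists of an integer $n\geq1$ and disjoint compact sets $S_1,\ldots,S_k\subseteq K$, with $k\geq2$, that have the following properties.
\begin{itemize}
\item[(i)] For each $(a_i)\in\{1,\ldots,k\}^{\Z}$ there is a point $x$ with $f^{ni}(x)\in S_{a_i}$ for all $i$.
\item[(ii)] If $(a_i)$ has period $p$, then $x$ can be chosen with $f^{np}(x)=x$.
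\end{itemize}
The \emph{entropy} of the horseshoe is $(\log k)/n$.
\end{definition}

Given an admissible surface $X$, not necessarily connected, a \emph{wall of level $t$} is a component of $g^{-t}(X)$ that is a wall. There are finitely many walls of each level, and they are pairwise disjoint. The children of a wall of level $t$ have level $t+1$.

\begin{theorem}\label{teo:criterion}
Suppose that for every $k$ there are an admissible surface $X$ and $k$ pairwise disjoint walls whose levels form a nonconstant arithmetic progression. Then, for every $\epsilon>0$, there is a horseshoe for $f$ in $K$ with entropy greater than $\log d-\epsilon$.
\end{theorem}

We need one more lemma. Put $B:=8h+1$. Given disjoint walls $W_1,\ldots,W_s$ listed in cyclic order, a \emph{block} is a set $\{W_i,\ldots,W_j\}$ with $i\leq j$. If $i<j$, its slab is $[W_i,W_j]$.

\begin{lemma}\label{lem:blocks}
For every $n$, a finite family of disjoint walls can be partitioned into at most $B$ blocks, each of which is a single wall or has an $n$--good slab.
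\end{lemma}

\begin{proof}
Let $j\geq2$ be the least index such that $[W_1,W_j]$ is not $n$--good. Form the blocks $\{W_1,\ldots,W_{j-1}\}$ and $\{W_j\}$, and start again from $W_{j+1}$. When there is no such index, the remaining walls form the last block. The slabs that fail to be $n$--good in this process are disjoint, so there are at most $4h$ of them by Corollary \ref{cor:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:criterion}]
Since $g=f^r$ on $T$ and $N=d^r$, it suffices to find horseshoes for $g$ with entropy greater than $\log N-\epsilon$. Fix $q_0$ such that $N^{q_0}\geq8B$ and $(\log4B)/q_0<\epsilon$.
\smallskip

{\it Claim 1.} There are $X$, $m$ and $q\geq q_0$, and at least $4B$ disjoint slabs, each having inside it walls of all the levels $m,m-q,\ldots,m-Bq$.

{\it Proof of claim.} By hypothesis there are disjoint walls whose levels form an arbitrarily long progression of difference at least $q_0$. Partition them by Lemma \ref{lem:blocks} with $n=q_0$. The theorem of van der Waerden \cite{vdW} states that, if a long enough progression is split into $B$ classes, one class contains a progression of any prescribed length. So some block contains walls whose levels form a progression of length $3(B+1)$ and difference $q\geq q_0$.

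One of the three thirds of this progression involves neither end of the block. Thus a $q_0$--good slab has inside it $B+1$ walls whose levels form a progression of difference $q$. It is covered in $q_0$ steps by at least $N^{q_0}/2\geq4B$ disjoint slabs, and these are as required.
\smallskip

Now partition the family of \emph{all} walls of level $m$ by Lemma \ref{lem:blocks}, with $n=q$. From here on, blocks refer to this partition.
\smallskip

{\it Claim 2.} Let $\lambda\geq4B$. If each of $\lambda$ disjoint slabs has a wall of level $m$ inside it, then at least $\lambda/(2B)$ of them are inside the slab of a single block.

{\it Proof of claim.} List the slabs cyclically as $J_1,\ldots,J_\lambda$, and choose a wall $U_i$ of level $m$ inside each $J_i$. Going around $T$ there are at most $B$ places at which one block ends and the next begins. For all but at most $2B$ indices $i$, none of these places lies between $U_{i-1}$ and $U_{i+1}$. For such $i$, the slab $J_i$ is inside $[U_{i-1},U_{i+1}]$, which is contained in the slab of a block. Since $\lambda-2B\geq\lambda/2$, the claim follows.
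\smallskip

{\it Claim 3.} There are a slab $I$ and integers $n\geq1$ and $k\geq2$, with $(\log k)/n>\log N-\epsilon$, such that for every $j\geq1$ there are $k^j$ disjoint slabs inside $I$ that cross $I$ in $nj$ steps.

{\it Proof of claim.} Put $\mu:=\lceil N^q/(4B)\rceil\geq2$. We construct slabs of blocks $I_0,\ldots,I_B$ such that $I_i$ has inside it walls of the levels $m-uq$ for $1\leq u\leq B-i$. Claims 1 and 2 provide $I_0$.

Suppose that $I_i$ has been constructed and $i<B$. It is $q$--good, so it is covered in $q$ steps by at least $N^q/2\geq4B$ disjoint slabs. Each of these has inside it walls of the levels $m-uq$ for $0\leq u\leq B-i-1$. In particular it has one of level $m$. By Claim 2, at least $\mu$ of these slabs are inside the slab of one block, and we take that slab to be $I_{i+1}$.

There are at most $B$ blocks, so $I_a=I_b=:I$ for some $a<b$. There are $\mu$ disjoint slabs inside $I_{a+1}$ that cross $I$ in $q$ steps. Moreover, if $s$ disjoint slabs inside $I_i$ cross $I$ in $t$ steps, then $\mu s$ disjoint slabs inside $I_{i+1}$ cross $I$ in $t+q$ steps, because $\mu$ disjoint slabs inside $I_{i+1}$ cover $I_i$. Going $j$ times around the cycle proves the claim with $n=q(b-a)$ and $k=\mu^{b-a}$.
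\smallskip

By Lemma \ref{lem:holes}, we may discard a number of these $k^j$ slabs, bounded independently of $j$, so that $g^{nj}$ sends each end of each remaining slab into a disk contained in an end of $I$. Fix $j$ so large that the remaining slabs $S_1,\ldots,S_\kappa$ satisfy $\kappa\geq2$ and $(\log\kappa)/(nj)>\log N-\epsilon$. We finish with a fixed point argument of the kind used for covering relations \cite{ZG}.
\smallskip

{\it Claim 4.} If $(a_i)\in\{1,\ldots,\kappa\}^\Z$ has period $p$, there is a point $x$ with $g^{njp}(x)=x$ and $g^{nji}(x)\in S_{a_i}$ for all $i\geq0$.

{\it Proof of claim.} Fix a lift $\wt I$ and lifts $\wt S_a\subseteq\wt I$. Let $G_a$ be a lift of $g^{nj}$ that sends the ends of $\wt S_a$ into those of $\wt I$.

Attach an external collar to $T$ to obtain a solid torus $T^+$. Extend the ends of $S_a$ through this collar and cap them there. This gives disjoint meridional disks of $T^+$ that meet $T$ exactly in the ends of $S_a$. Choose coordinates $(v,z)\in\mathbb D^2\times\R$ on $\wt{T^+}$, depending on $a$, in which the lifts of these disks adjacent to $\wt S_a$ are $\{z=0\}$ and $\{z=1\}$. Put $Q_a:=\mathbb D^2\times[0,1]$. Then $Q_a\cap\wt T=\wt S_a$, and the ends of $\wt I$ lie in $\{z<0\}$ and $\{z>1\}$.

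Disks and $\wt T$ are absolute retracts. By our choice of the $S_a$, we can therefore extend $G_a|_{\wt S_a}$ first over the faces $\{z=0\}$ and $\{z=1\}$, with values in the corresponding ends of $\wt I$, and then to a continuous map $G_a^+:Q_a\to\wt T$.

Write $G_{a_i}^+=(\varphi_i,\psi_i)$ in the coordinates associated with $a_{i+1}$. There is a sign $\sigma_i$ such that, for every $z\in[0,1]$, the function $\sigma_i(\psi_i-z)$ is negative on the bottom face of $Q_{a_i}$ and positive on its top face. Let $\rho:\R\to[0,1]$ be the nearest point retraction. Define a self-map of the ball $\prod_{i\in\Z/p}Q_{a_i}$ by sending $(y_i)$, where $y_i=(v_i,z_i)$, to the point whose $i$th entry is
\[
\Big(\varphi_{i-1}(y_{i-1}),\ \rho\big(z_i-\sigma_i(\psi_i(y_i)-z_{i+1})\big)\Big).
\]
By Brouwer's theorem it has a fixed point. The choice of $\sigma_i$ excludes $z_i=0$ and $z_i=1$ there. Hence $\psi_i(y_i)=z_{i+1}$, and so $G_{a_i}^+(y_i)=y_{i+1}$ for all $i$. The maps $G_a^+$ take values in $\wt T$, so $y_i\in Q_{a_i}\cap\wt T=\wt S_{a_i}$. On that set $G_{a_i}^+=G_{a_i}$. The projection of $y_0$ to $T$ is the required point.
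\smallskip

Periodic points of $g$ belong to $K$. Periodic sequences are dense, so by compactness every sequence is the itinerary of a point of $K$. Thus the sets $S_a\cap K$ form a horseshoe for $g$ of entropy $(\log\kappa)/(nj)$.
\end{proof}

\section{Applications}\label{sec:app}

We can now prove the main result.

\begin{theorem}\label{teo:main}
Let $K$ be a toroidal attractor for a homeomorphism $f$ of $\R^3$, with geometric degree $d$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $K$ is interlaced.
\item[(b)] $\dim K=1$ and $d\geq2$.
\end{itemize}
Then $d\geq2$, and for every $\epsilon>0$ there is a horseshoe for $f$ in $K$ with entropy greater than $\log d-\epsilon$. In particular $f|_K$ has periodic points of arbitrarily large least period, and
\[
h_{\rm top}(f|_K)\geq\log d,\qquad\liminf_{m\to\infty}\frac1m\log P(m)\geq\log d.
\]
\end{theorem}

The last sentence follows from the existence of the horseshoes. Indeed, a horseshoe makes the full shift on $k$ symbols a factor of a subsystem of $f^n|_K$. It also provides $k^p$ fixed points of $f^{np}$, one for each itinerary of period $p$. So in both cases our task is to verify the hypothesis of Theorem \ref{teo:criterion}.

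\begin{proof}[Proof of Theorem \ref{teo:main} in case (a)]
By Proposition \ref{prop:mono} there is $n$ such that $T_n$ is interlaced in $T$. This forces $N\geq2$, since otherwise two close parallel disks would each meet a core of $T_n$ once.
\smallskip

{\it Claim 1.} Any two disjoint walls $E_0,E_1$ have $n$th descendants $V_0,V_0'$ and $V_1,V_1'$, respectively, that appear in the cyclic order $V_0,V_1,V_0',V_1'$.

{\it Proof of claim.} Cap the two walls and apply Lemma \ref{lem:normal} to $T_1\subseteq T$. Apply it again, for $T_2\subseteq T_1$, to the resulting meridional disks of $T_1$, and so on. We obtain two disjoint meridional disks of $T$ that meet $T_n$ in the images under $g^n$ of capped $n$th descendants of $E_0$ and $E_1$. Some core of $T_n$ meets each of these images once. The claim follows because $T_n$ is interlaced in $T$.
\smallskip

{\it Claim 2.} Any two walls $W,W'$ have disjoint $t$th descendants for some $t\geq1$.

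{\it Proof of claim.} Capping a wall does not change its children, so we may assume that $W$ and $W'$ are disks. Any two meridional disks are ambient isotopic. Each has a disjoint parallel copy, which remains disjoint from it during a short time of the isotopy. Hence there is a chain $W=E_0,E_1,\ldots,E_L=W'$ of meridional disks in which consecutive disks are disjoint. After a small perturbation they are all walls.

It suffices to show that a chain of walls of length $L\geq2$ yields a chain of length $L-1$ between $n$th descendants of its extremes. Take $V_0,V_1,V_0',V_1'$ as in Claim 1, and any $n$th descendant $V_i$ of $E_i$ for $i\geq2$. The wall $V_2$ is connected and misses $V_1\cup V_1'$, so it is inside one of the two slabs that they bound. One of $V_0,V_0'$, say $V_0$, is inside the other slab. Then $V_0,V_2,\ldots,V_L$ is the shorter chain. This proves the claim.
\smallskip

Let $X$ be an admissible meridional disk, and choose one wall of each of the levels $1,\ldots,k$. If two of them meet, replace all $k$ walls by $t$th descendants, using Claim 2 to make those two disjoint. The levels remain consecutive, and pairs that were disjoint remain disjoint. After finitely many replacements the walls are pairwise disjoint, and Theorem \ref{teo:criterion} applies.
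\end{proof}

For case (b) we use the following observation. Since $\bigcap_m T_m=K$,
\begin{equation}\label{eq:trace}
\parbox{0.82\textwidth}{if finitely many compact sets $C_i\subseteq T$ have pairwise disjoint intersections with $K$, then the sets $g^{-m}(C_i)$ are pairwise disjoint for all large $m$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:main} in case (b)]
Take $4h+1$ disjoint slabs whose ends are disks. By Corollary \ref{cor:good}, one of them, $J\cong\mathbb D^2\times[0,1]$, is $n$--good for infinitely many $n$.
\smallskip

{\it Claim.} Let $\Sigma\subseteq J$ be an admissible surface that misses the ends of $J$ and is crossed an odd number of times by a transverse path in $J$ joining them. Then some component of $g^{-n}(\Sigma)$ is a wall for all large $n$.

{\it Proof of claim.} Since walls have children, it suffices to find one such $n$. Suppose that there is none, and let $J$ be $n$--good.

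Let $J'$ cross $J$ in $n$ steps, with $G$ as in the definition, and lift $\Sigma$ to $\wt\Sigma\subseteq\wt J$. The surface $G^{-1}(\wt\Sigma)$ misses the ends of $\wt{J'}$. Take a transverse arc in $\partial\wt T\cap\wt{J'}$ that joins the nontrivial circles of these ends and avoids all trivial circles. It crosses $G^{-1}(\wt\Sigma)$ an odd number of times. So $J'$ contains a component of $g^{-n}(\Sigma)$ with an odd number of nontrivial boundary circles. Consequently $\Sigma\cap T_n$ has at least $N^n/2$ components with this property.

No nontrivial circle of $\Sigma\cap\partial T_n$ bounds a disk in $\Sigma$. Otherwise an innermost one would be the only nontrivial boundary circle of a planar piece of $\Sigma$ cut along $\partial T_n$. This piece would lie in $T_n$, because $T-\inte T_n$ has incompressible boundary, and so it would be the image of a wall.

Each of our $N^n/2$ components is therefore nonplanar, or has three boundary circles that do not bound disks in $\Sigma$. By additivity of the Euler characteristic, the number of disjoint subsurfaces of this kind is bounded in terms of $\Sigma$ alone. This is a contradiction for large $n$, and the claim is proved.
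\smallskip

Choose disjoint slices $J_i=\mathbb D^2\times[s_i,t_i]$ of $J$, for $1\leq i\leq k$. Recall that a \emph{partition} between two disjoint closed sets is a closed set whose complement splits into disjoint open neighbourhoods of them. We use two separation theorems for a compact metric space $Y$ \cite[Chapter 1]{E}. A partition can be chosen to miss any given subset of dimension at most zero. If $\dim Y\leq1$, it can be chosen to have dimension at most zero. When the set $Z$ to be missed is closed, both conditions can be met at once: use a first partition to distribute $Z$ between the two closed sets, and then separate the enlarged sets.

So we can choose inductively partitions $L_i$ in $K\cap J_i$, between the parts of $K$ on the two ends of $J_i$, such that $\dim L_i\leq0$ and $L_i$ misses $\bigcup_{j<i}g^{i-j}(L_j)$. The sets $g^{-i}(L_i)$ are then pairwise disjoint.

By Tietze's theorem there is a continuous function on $J_i$, equal to $-1$ and $1$ on its two ends, whose zero set meets $K$ exactly in $L_i$. Take a regular level near zero of a smooth approximation, and make it admissible. This gives a surface $\Sigma_i\subseteq J_i$ as in the claim, with $\Sigma_i\cap K$ in an arbitrarily small neighbourhood of $L_i$. We may thus assume that the sets $g^{-i}(\Sigma_i)\cap K$ are pairwise disjoint.

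By \eqref{eq:trace} and the claim, for large $m$ the surfaces $g^{-m-i}(\Sigma_i)$ are pairwise disjoint and each has a component that is a wall. For $X:=\bigcup_i\Sigma_i$ these walls have levels $m+1,\ldots,m+k$, so Theorem \ref{teo:criterion} applies.
\end{proof}

Both inequalities in Theorem \ref{teo:main} are sharp, as the standard $d$--adic solenoid shows.

\begin{example}\label{ex:app}
(1) Let $f$ be any homeomorphism of $\R^3$ that sends a solid torus onto a McMillan torus of index $2n$ inside it. The resulting attractor has trivial cohomology. It may have interior points, since $f$ may have a repelling fixed point in it. Whatever its dimension, its entropy and the growth rate of its periodic orbits are at least $\log 2n$.

(2) The usual Whitehead continuum is one-dimensional, and its defining tori have index two in one another. By multiplicativity of the index, $d\geq2$ for every homeomorphism that has it as an attractor. Every such homeomorphism thus has horseshoes and exponentially many periodic orbits.
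\end{example}

The criterion also gives some information with no assumption on $K$.

\begin{corollary}\label{cor:rigid}
Let $K$ be any toroidal attractor for $f$. If a sequence of positive iterates of $f|_K$ converges uniformly to the identity, then $d=1$.
\end{corollary}

\begin{proof}
Suppose that $d\geq2$, and let $X$ consist of disjoint admissible meridional disks $D_1,\ldots,D_k$. Choose $q\geq1$ with $g^q|_K$ so close to the identity that the sets $g^{-qi}(D_i)\cap K$ are pairwise disjoint. By \eqref{eq:trace} there are disjoint walls of levels $m+q,\ldots,m+kq$ for some $m$. Theorem \ref{teo:criterion} then gives a horseshoe. A point whose itinerary contains some symbol exactly once is not recurrent for the corresponding power of $f$. This contradicts the hypothesis.
\end{proof}

We return to the realizability problem for the two families considered in \cite{BS1}. The obstruction found there is knottedness. The ones below apply to unknotted embeddings as well. Here a solenoid is an inverse limit of coverings of the circle of degree at least two.

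\begin{corollary}
Let $K$ be a toroidal set, with a nested neighbourhood basis $\{S_i\}$ of polyhedral solid tori.
\begin{itemize}
\item[(i)] Suppose that $K$ is homeomorphic to a circle. Then $K$ is an attractor for a homeomorphism of $\R^3$ if and only if the $S_i$ are concentric for large $i$.
\item[(ii)] Suppose that $K$ is homeomorphic to a solenoid and is an attractor for a homeomorphism of $\R^3$. Then, for large $i$, the geometric index of $S_{i+1}$ in $S_i$ equals its winding number.
\end{itemize}
\end{corollary}

\begin{proof}
(i) If the tori are concentric, $K$ is an attractor for a flow \cite{BS1}, and hence for its time one map. Conversely, suppose that $K$ is an attractor. Homeomorphisms of the circle have zero entropy, so $d=1$ by Theorem \ref{teo:main}. By multiplicativity, $N(S_{i+1},S_i)=1$ for large $i$. The core of $S_{i+1}$ is then the connected sum of the core of $S_i$ with a knot, and the two tori are concentric if that knot is trivial \cite{S,Ed}. By \cite{BS1}, the genus of the attractor $K$ is finite and is the limit of the genera of the cores. Genus is additive, so the summands are trivial for large $i$.

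(ii) The map $g$ acts on $\check H^1(K;\Z)$ as multiplication by $\pm w$, where $w$ is the winding number of $T_1$ in $T$. By Kwapisz \cite{Kw}, a homeomorphism of a solenoid with this action has entropy $\log w$. Theorem \ref{teo:main} gives $N\leq w$, and hence $N=w$. For large $i$ there is $n$ with $T_n\subseteq S_{i+1}\subseteq S_i\subseteq T$. Index and winding number are both multiplicative, and the first is at least the second. They agree and are nonzero for $T_n\subseteq T$, so they agree for $S_{i+1}\subseteq S_i$.
\end{proof}

\section{Relation with earlier methods}

For a toroidal attractor, Manning's theorem \cite{Ma} bounds the entropy of $g$ from below by the logarithm of the winding number, when that number is nonzero. The bounds in \cite{ABS} are derived from this theorem. They hold in manifolds of any dimension, but they only see cohomology. Lefschetz numbers have the same limitation: in Example \ref{ex:app} all the iterates of $g$ have Lefschetz number one.

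The bound in \cite{MS} does see the geometric index. It is obtained by showing that the iterates of a core grow exponentially in length, and smoothness is needed to pass from length to entropy. That argument does not produce periodic points. Nor does Katok's theorem \cite{Ka} supply them, since in dimension three a measure of positive entropy may have a zero Lyapunov exponent. Here the growth of length is replaced by Proposition \ref{prop:lift}. It says that the folding of $T_1$ spoils at most $h$ slabs, however finely $T$ is sliced and however irregular $g$ is. This plays the role of the finite number of turning points of a piecewise monotone map.

We do not know whether Theorem \ref{teo:main} holds for every toroidal attractor with $d\geq2$. A counterexample would have dimension at least two and would not be interlaced, so its first \v Cech cohomology group would be $0$ or $\Z$. The basic undecided case is the Whitehead pattern with an attractor of dimension two or three. There two disjoint disks can be pulled back forever without their descendants alternating, so Claim 1 in the proof of case (a) fails. The same configuration underlies Gabai's decomposition of the Whitehead manifold as a union of two copies of $\R^3$ \cite{G,GRW}. For such attractors only Theorem \ref{teo:criterion} and Corollary \ref{cor:rigid} are established here.

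\end{document}
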